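\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remarks}[section]
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\1}{\mathbf 1}

\title{Normal convergence of the greedy Euclidean matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The greedy matching of a point cloud is built by repeatedly pairing the two closest unmatched points. We prove a central limit theorem for its total length, for Poisson or uniform points in a cube of $\R^d$, in every dimension $d\ge2$. The variance is of volume order if $d\ge3$. In the plane it exceeds the volume $n$ by a factor between $\log n$ and $(\log n)^2$, up to constants. This functional is outside the scope of stabilisation theory, because its edges have heavy tails and one extra point modifies the matching at all scales. The proof rests on a parity argument. It shows that, for every $r$, the edges of length about $r$ depend on the input at distance $kr$ only with probability exponentially small in $k$. The same estimate gives the exact order $r^{-d}$ for the tail of the edge length in the stable matching of a Poisson process.
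\end{abstract}

\section{Introduction}

Let $d\ge2$, let $\eta$ be a Poisson process of unit intensity on $\R^d$, and write $\eta_A=\eta\cap A$. The closed ball with centre $x$ and radius $r$ is $B(x,r)$, and $|\cdot|$ denotes both the Euclidean norm and cardinality. We study a classical geometric functional of $\eta$ that is not localised at any fixed scale, and prove that its fluctuations are nevertheless Gaussian.

{\bf Greedy matching} A \emph{configuration} is a finite set $\zeta\subset\R^d$ in which no two pairs of points are at the same distance. All the random finite sets below are a.s.\ configurations. Initially every point is \emph{free}. The pair $\{x,y\}$ is examined at \emph{time} $|x-y|$, and it is matched if both points are still free. Let $\ell(x;\zeta)$ be the distance from $x$ to its partner, with $\ell=\infty$ for the point left over when $|\zeta|$ is odd. The set of points free at time $t\ge0$ is
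\[
S_t(\zeta)=\{x\in\zeta:\ell(x;\zeta)>t\}.
\]
After time $t$ the algorithm acts on $S_t(\zeta)$ alone. Moreover,
\begin{equation}\label{eq:basic}
\text{distinct points of $S_t(\zeta)$ are more than $t$ apart,}\qquad |S_t(\zeta)|\equiv|\zeta|\pmod 2 .
\end{equation}

{\bf Functionals} For $p>0$, let $G(\zeta)$ be the sum of $|x-y|^p$ over the matched pairs, so that $p=1$ gives the total length. With $\Lambda_n=[0,n^{1/d})^d$, put
\[
G_n=G(\eta_{\Lambda_n}),\qquad G_n'=G(\{X_1,\dots,X_n\}),
\]
where the $X_i$ are independent and uniform in $\Lambda_n$. Throughout, $c,C\in(0,\infty)$ depend only on $d$ and $p$ and may change from line to line. We denote by $N$ a standard Gaussian variable, and by $d_W(U,V)$ the supremum of $|\E h(U)-\E h(V)|$ over $1$-Lipschitz functions $h$.

{\bf Background} Avis, Davis and Steele \cite{ADS} proved the law of large numbers for the length of the greedy matching in 1988. The matching is also the unique stable matching in the sense of Gale and Shapley. Under that name it was studied on the whole space by Holroyd, Pemantle, Peres and Schramm \cite{HPPS}. They showed that the length $X$ of a typical edge satisfies $\P(X>r)\le Cr^{-d}$ and $\E X^d=\infty$. Limit laws are available for a mean-field counterpart with independent edge costs \cite{ADL}. To our knowledge, neither a central limit theorem nor the order of the variance was known for the Euclidean model in any dimension $d\ge2$.

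The general theory of geometric functionals does not cover this example. Lachi\`eze-Rey \cite{LR} dispenses with a radius of stabilisation. He asks instead that the contribution of a unit cube be determined by the input within distance $r$, up to an error $O(r^{-\alpha})$ in $L^4$ with $\alpha>2d$. For the greedy length, the long edges alone produce an error of order at least $r^{1-d/4}$. They also violate the localisation conditions of Trauthwein and Yukich \cite{TY}. Criteria based on the add-one cost \cite{PY,LRPY} fail for another reason. Inserting a point sets off a chain of rematchings with longer and longer edges, which in the whole space never ends, so the add-one cost is a divergent alternating series. Finally, Su \cite{Su} recently proved central limit theorems for planar optimal tours and minimal matchings. His criterion implies that the variance is at most of volume order, which turns out to be false for the planar greedy matching.

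{\bf Main result} The following theorem is proved in Section \ref{sec:normal}.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $0<p\le d/2$.
\begin{enumerate}
\item[(i)] If $p<d/2$, there are $0<\sigma'\le\sigma<\infty$ such that $\Var G_n\sim\sigma^2n$ and $\Var G'_n\sim\sigma'^2n$.
\item[(ii)] If $p=d/2$, then for large $n$ both variances lie between $cn\log n$ and $Cn(\log n)^2$.
\item[(iii)] In both cases, as $n\to\infty$,
\[
\frac{G_n-\E G_n}{\sqrt{\Var G_n}}\xrightarrow{\rm law}N,\qquad
\frac{G'_n-\E G'_n}{\sqrt{\Var G'_n}}\xrightarrow{\rm law}N .
\]
\end{enumerate}
Furthermore, with $a=\min(1/2,\,d/2-p)$, for large $n$,
\begin{equation}\label{eq:rate}
d_W\Big(\frac{G_n-\E G_n}{\sqrt{\Var G_n}},N\Big)\le
\begin{cases}
C\,n^{-a/(d+2a)}\log n&\text{if }p<d/2,\\[2pt]
C\,(\log n)^{-1/2}\log\log n&\text{if }p=d/2 .
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}
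\item Take $p=1$ and rescale to $n$ uniform points in the unit cube. The greedy length is asymptotically normal for every $d\ge2$. Its variance is asymptotic to $\sigma'^2n^{1-2/d}$ for $d\ge3$, and lies between $c\log n$ and $C(\log n)^2$ for $d=2$. By contrast, the variance of the minimal matching in the unit square converges \cite{Su}.
\item For $p>d/2$, Theorem \ref{thm:moments} shows that $\Var G_n$ is of order $n^{2p/d}$. This is the order of the squared weight of one macroscopic edge.
\end{enumerate}
\end{remark}

{\bf Localisation at every scale} The main ingredient is a substitute for the condition of \cite{LR}. The functional as a whole is not localised, but each of its scales is, with constants that do not depend on the scale.

\begin{theorem}\label{thm:loc}
Let $x\in\R^d$, $r>0$, $k\ge1$, and let $A_1,A_2$ be bounded Borel sets with $A_1\cap B(x,kr)=A_2\cap B(x,kr)$. Then
\[
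\P\big(S_t(\eta_{A_1})\cap B(x,r)\ne S_t(\eta_{A_2})\cap B(x,r)\text{ for some }t\in[0,r]\big)\le Ce^{-ck}.
\]
\end{theorem}

The usual count of chains with decreasing steps only gives a range of dependence of order $r^{d+1}$. This is too large for our purpose. To reach the order $r$, one must exclude that the points still free at time $r$ have arranged themselves in long, almost regular chains along which a perturbation can travel. We do this without describing their law. At any time, the points of a small cell that have not interacted with the rest of the system form a conditionally Poisson process, and they leave a free point behind exactly when their number is odd. A Poisson variable is even with probability at least $1/2$. Hence, at every step, a perturbation has a fixed chance of finding no free point nearby.

The two elementary operations behind this argument are used in \cite{HPPS}: removing a matched pair, and adding a point that nobody prefers. The conditional Poisson property is of the same kind as the Markov property of Poisson hulls \cite{LM}.

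{\bf Stable matching} Theorem \ref{thm:loc} also supplies the lower bound matching the tail estimate of \cite{HPPS}. Let $X$ be the distance from a typical point of $\eta$ to its partner in the stable matching of $\eta$.

\begin{theorem}\label{thm:tail}
For $r\ge1$, $\;cr^{-d}\le\P(X>r)\le Cr^{-d}$.
\end{theorem}

\subsection{Perspectives}

Three questions are not settled here. When $p=d/2$ we expect the variance to be of order $n\log n$, but our upper bound loses one logarithm. The rates in \eqref{eq:rate} come from a simple block decomposition and are not claimed to be optimal. We also do not know whether $r^d\,\P(X>r)$ converges.

\section{Moment asymptotics}

Let $\Lambda$ be a half-open cube of side $L=mb$, where $m\ge1$ is an integer and $b\ge1$. Tile it by $M=m^d$ half-open cubes $\Lambda^1,\dots,\Lambda^M$ of side $b$, and define the cutting error
\[
\Delta=G(\eta_\Lambda)-\sum_{j=1}^MG(\eta_{\Lambda^j}).
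\]
Sums over $u$ always run over the dyadic scales $1,2,4,\dots$

\begin{theorem}\label{thm:moments}
For every $p>0$,
\begin{align}
\|G(\eta_\Lambda)-\E G(\eta_\Lambda)\|_4&\le CL^{d/2}\sum_{u\le CL}u^{p-d/2},\label{eq:upper}\\
\|\Delta-\E\Delta\|_4&\le CL^{d/2}\sum_{u\le CL}u^{p-d/2}\,\min(1,u/b)^{1/2}.\label{eq:cut}
\end{align}
If $L$ is large enough, then for every $\alpha\in\R$,
\begin{equation}\label{eq:lower}
\Var\big(G(\eta_\Lambda)-\alpha|\eta_\Lambda|\big)\ge cL^d\sum_{u\le cL}u^{2p-d}.
\end{equation}
\end{theorem}

The proof occupies Sections \ref{sec:upper} and \ref{sec:lower}. The parameter $\alpha$ is needed for binomial input.

\section{Asymptotic normality}\label{sec:normal}

We deduce Theorem \ref{thm:main} from Theorem \ref{thm:moments}. The approximation by independent blocks is standard (see \cite{Tr,Su}). For a cube $\Lambda$ of side $L$, set
\begin{gather*}
s(L)^2=L^{-d}\Var G(\eta_\Lambda),\qquad
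s'(L)^2=L^{-d}\min_\alpha\Var\big(G(\eta_\Lambda)-\alpha|\eta_\Lambda|\big),\\
\rho(L)=L^{-d/2}\|G(\eta_\Lambda)-\E G(\eta_\Lambda)\|_4,\qquad \delta=L^{-d/2}\|\Delta-\E\Delta\|_4 .
\end{gather*}
For large $L$, Theorem \ref{thm:moments} gives
\begin{equation}\label{eq:table}
\begin{array}{lll}
c\le s'(L)\le s(L)\le\rho(L)\le C,&\delta\le Cb^{-a}\log(2b)&\text{if }p<d/2,\\[3pt]
c\sqrt{\log L}\le s'(L)\le s(L)\le\rho(L)\le C\log L,\quad&\delta\le C\log(2m)\quad&\text{if }p=d/2 .
\end{array}
\end{equation}

\subsection{Poisson input}

The pairs $(G(\eta_{\Lambda^j}),|\eta_{\Lambda^j}|)$ are i.i.d., so the triangle inequality in $L^2$ yields
\begin{equation}\label{eq:compare}
|s(L)-s(b)|\le\delta,\qquad|s'(L)-s'(b)|\le\delta .
\end{equation}
The functions $s$ and $s'$ are continuous. Indeed, by scaling, the first two moments of $(G(\eta_\Lambda),|\eta_\Lambda|)$ are, up to powers of $L$, Poisson averages of sequences of polynomial growth.

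Let $p<d/2$ and fix $b_0\ge1$. Choose $m=\lfloor L/b_0\rfloor$, so that $b\to b_0$ as $L\to\infty$. Then
\[
\limsup_{L\to\infty}|s(L)-s(b_0)|\le Cb_0^{-a}\log(2b_0),
\]
and the same holds for $s'$. As $b_0$ is arbitrary, $s(L)$ and $s'(L)$ converge to limits $\sigma\ge\sigma'$, which are positive and finite by \eqref{eq:table}. Together with \eqref{eq:table} for $p=d/2$, this proves (i) and (ii) for $G_n$.

From now on $\Lambda=\Lambda_n$, $L=n^{1/d}$, and
\begin{equation}\label{eq:m}
m=\lceil L^{2a/(d+2a)}\rceil\ \text{ if }p<d/2,\qquad m=\lceil(\log L)^2\rceil\ \text{ if }p=d/2 .
\end{equation}
A standardised sum of $M$ i.i.d.\ centred variables $Z_j$ is within Wasserstein distance $CM^{-1/2}\E|Z_1|^3/(\E Z_1^2)^{3/2}$ of $N$ \cite[Chapter 3]{CGS}. Also, $\|U/\|U\|_2-V/\|V\|_2\|_2\le2\|U-V\|_2/\|U\|_2$ for non-zero $U,V\in L^2$. Therefore
\[
d_W\Big(\frac{G_n-\E G_n}{\sqrt{\Var G_n}},N\Big)\le Cm^{-d/2}\Big(\frac{\rho(b)}{s(b)}\Big)^3+\frac{2\delta}{s(L)} .
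\]
Inserting \eqref{eq:table} and \eqref{eq:m} gives \eqref{eq:rate}.

\subsection{Binomial input}

The law of $G'_n$ is that of $G_n$ given $\mathcal C=\{|\eta_\Lambda|=n\}$, and $\P(\mathcal C)\sim(2\pi n)^{-1/2}$. Let $\alpha$ be the minimiser in the definition of $s'(b)$, so that $|\alpha|\le s(b)$. Put
\[
V_j=G(\eta_{\Lambda^j})-\E G(\eta_{\Lambda^j})-\alpha(|\eta_{\Lambda^j}|-b^d),\qquad v=n\,s'(b)^2 .
\]
Then $V_j$ is centred and uncorrelated with $|\eta_{\Lambda^j}|$. Its variance is $v/M$, and $\|V_j\|_4\le Cb^{d/2}\rho(b)$. By \eqref{eq:table}--\eqref{eq:m},
\begin{equation}\label{eq:lyap}
v\sim n\,s'(L)^2,\qquad n\delta^2=o(v),\qquad M^{-1}\big(\rho(b)/s'(b)\big)^4\to0 .
\end{equation}
On $\mathcal C$ we have $G_n-\E G_n=\sum_jV_j+(\Delta-\E\Delta)$.

\emph{The cutting error.} Place $\lfloor b\rfloor^d$ disjoint unit cubes in each $\Lambda^j$, which makes at least $2^{-d}n$ cubes in all. Call such a cube \emph{idle} if it contains $0$ or $2$ points of $\eta$, all within distance $1/8$ of its centre. The two points of an idle cube are matched together, both in $\eta_\Lambda$ and in $\eta_{\Lambda^j}$, and removing them changes no other edge. So $\Delta$ is measurable with respect to the $\sigma$-field $\mathcal F$ generated by the set of idle cubes and by the points outside them.

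Let $Z$ be the number of idle cubes. Given $\mathcal F$, the count $|\eta_\Lambda|$ is a constant plus twice a binomial variable with $Z$ trials and a fixed parameter in $(0,1)$. Hence $\P(\mathcal C\mid\mathcal F)\le C(1+Z)^{-1/2}$. Since $Z$ is binomial with mean at least $cn$, we have $\E(1+Z)^{-1}\le C/n$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:bincut}
\E[(\Delta-\E\Delta)^2\mid\mathcal C]\le C\sqrt n\,\|\Delta-\E\Delta\|_4^2\,\big(\E(1+Z)^{-1}\big)^{1/2}\le Cn\delta^2=o(v).
\end{equation}

\emph{The main term.} We use Le Cam's conditioning argument \cite{LC}. Fix $\varepsilon\in(0,1/2)$ and split the blocks into two groups, the second of size $\lceil\varepsilon M\rceil$. Let $T_1,T_2$ be the sums of the $V_j$ over the two groups, and $N_1,N_2$ the numbers of points they contain. Put $Y=(N_1-\E N_1)/\sqrt n$.

Conditioning on $\mathcal C$ multiplies the law of the input in the first group by the density $f(N_1)$, where $f(k)=\P(N_2=n-k)/\P(\mathcal C)$. By the local limit theorem for the Poisson law,
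\[
f(N_1)=\varepsilon^{-1/2}e^{-Y^2/(2\varepsilon)}+o(1)
\]
uniformly. By \eqref{eq:lyap} and Lyapunov's theorem, $(T_1/\sqrt v,Y)$ converges under $\P$ to a pair of \emph{independent} centred Gaussian variables of variance $1-\varepsilon$. Moreover $T_1/\sqrt v$ is bounded in $L^4$. It follows that, given $\mathcal C$, the variable $T_1/\sqrt v$ converges to $\sqrt{1-\varepsilon}\,N$ in law and in its first two moments.

The corresponding density for the second group is bounded by $C$, so $\E[T_2^2\mid\mathcal C]\le C\varepsilon v$ for large $n$. Let $\varepsilon\to0$ and use \eqref{eq:bincut}. We find that $(G'_n-\E G_n)/\sqrt v$ converges to $N$ in law and in its first two moments. Thus $\Var G_n'\sim v\sim n\,s'(L)^2$, and $G'_n$ is asymptotically normal. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Application to the stable matching}

For $u>0$, let $\Q_u$ be the partition of $\R^d$ into half-open cubic \emph{cells} of diameter $u$ along a fixed grid. Let $z_Q$ be the centre of the cell $Q$. By \eqref{eq:basic}, a cell of $\Q_u$ contains at most one point of $S_u(\zeta)$. The next lemma is also used for the variance lower bound.

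\begin{lemma}\label{lem:exist}
There are $c_0>0$ and $K_0\ge1$, depending only on $d$, such that for all $u\ge1$, $z\in\R^d$ and bounded Borel sets $A\supset B(z,1)$,
\[
\P\big(S_u(\eta_A)\cap B(z,K_0u)\ne\emptyset\big)\ge c_0 .
\]
\end{lemma}

\begin{proof}
Let $A'=A\setminus B(z,1)$ and $w=\Vol B(z,1)$. With probability $we^{-w}$ the ball $B(z,1)$ contains exactly one point of $\eta$. In that case $S_u(\eta_A)\ne S_u(\eta_{A'})$, by the parity statement in \eqref{eq:basic}.

If $Q\in\Q_u$ and $|z_Q-z|=ju$ with $j>2$, then $A$ and $A'$ agree on $B(z_Q,ju/2)$. By Theorem \ref{thm:loc}, the two sets of free points differ in $Q$ with probability at most $Ce^{-cj}$. Summing over cells, we can choose $K_0$ so that they differ outside $B(z,K_0u)$ with probability at most $we^{-w}/2$.

Let $\pi$ and $\pi'$ be the probabilities that $S_u(\eta_A)$ and $S_u(\eta_{A'})$, respectively, meet $B(z,K_0u)$. We have shown that $\pi+\pi'\ge we^{-w}/2$. The process $\eta_{A'}$ has the law of $\eta_A$ conditioned to avoid $B(z,1)$, so $\pi'\le e^w\pi$. The lemma follows.
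\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Almost surely $\eta$ contains no infinite chain $x_0,x_1,\dots$ with strictly decreasing steps $|x_i-x_{i+1}|$ \cite{HM}, and it has a unique stable matching \cite[Proposition 9]{HPPS}. Define $S_r(\eta)$ from this matching. Its intensity is $\P(X>r)$, and its points are more than $r$ apart. This gives the upper bound, as in \cite{HPPS}.

In $\eta$, as in a finite configuration, two points $x,y$ are matched if and only if neither of them is matched at a distance smaller than $|x-y|$. Iterating this rule decides whether $x\in S_r$. Only the points reachable from $x$ by chains with decreasing steps of length at most $r$ are involved, and by K\"onig's lemma there are finitely many of them. Hence $S_r(\eta_{B(0,R)})$ and $S_r(\eta)$ agree on any given bounded set once $R$ is large. Letting $R\to\infty$ in Lemma \ref{lem:exist} gives
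\[
\P(X>r)\,\Vol B(0,K_0r)=\E\,|S_r(\eta)\cap B(0,K_0r)|\ge c_0 .\qedhere
\]
\end{proof}

\section{Proofs}

\subsection{The parity lemma}

Fix bounded Borel sets $A_1,A_2$, and let $A=A_1\cup A_2$. Given a configuration $\zeta\subset A$, run the algorithm simultaneously in the two \emph{systems} $\zeta_i=\zeta\cap A_i$, $i=1,2$. At time $t$, a point is \emph{common} if it belongs to both sets $S_t(\zeta_i)$. It is a \emph{defect} if it belongs to exactly one of them. For $x\in\zeta$ let
\[
R_t(x;\zeta)=\max_{i:\,x\in A_i}\min(\ell(x;\zeta_i),t).
\]
Fix also a Borel set $D\subset A_1\cap A_2$. A subset $\iota\subset\zeta\cap D$ is \emph{$t$-loose in $\zeta$} if none of its points lies in a ball $B(x,R_t(x;\zeta))$ with $x\in\zeta\setminus\iota$. A union of $t$-loose sets is $t$-loose, so there is a largest one. For a configuration $\xi\subset A$, define the \emph{hole}
\[
H_t(\xi)=D\setminus\bigcup_{x\in\xi}B(x,R_t(x;\xi)).
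\]

\begin{lemma}\label{lem:loose}
Let the configuration $\zeta\subset A$ be the disjoint union of $\xi$ and $\iota\subset D$.
\begin{enumerate}
\item[(a)] The set $\iota$ is $t$-loose in $\zeta$ if and only if $\iota\subset H_t(\xi)$. In that case, for $i=1,2$, the edges of length at most $t$ in the matching of $\zeta_i$ are those of $\xi_i$ together with those of $\iota$.
\item[(b)] If $y\in\zeta\cap D$ is common at time $t$, then $\{y\}$ is $t$-loose in $\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that in some system $\zeta_i$ a point $x\in\xi$ is matched to a point $y\in\iota$ at a time $s\le t$, and take the first such $s$. Before time $s$, the sets $\xi_i$ and $\iota$ evolve as they would separately. So $\ell(x;\zeta_i)=s$ and $\ell(x;\xi_i)\ge s$. Thus $y$ lies in both $B(x,R_t(x;\zeta))$ and $B(x,R_t(x;\xi))$, and both properties fail.

If there is no such $s$, the statement about edges holds. Then $R_t(x;\zeta)=R_t(x;\xi)$ for all $x\in\xi$, and the two properties are the same.

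(b) Suppose that $s=|x-y|\le\min(\ell(x;\zeta_i),t)$ for some $x\in\zeta_i\setminus\{y\}$. Then $x$ and $y$ are both free in $\zeta_i$ just before time $s$, so they are matched at time $s$. This contradicts $y\in S_t(\zeta_i)$.
\end{proof}

Let $E$ be a measurable set of configurations in $A$, and let $\tau:E\to(0,\infty)$ be measurable. Call $(E,\tau)$ \emph{admissible} if, whenever $\iota$ is $t$-loose in $\zeta$,
\begin{equation}\label{eq:adm}
\zeta\in E\text{ and }\tau(\zeta)=t\quad\Longleftrightarrow\quad\zeta\setminus\iota\in E\text{ and }\tau(\zeta\setminus\iota)=t .
\end{equation}
For $\zeta\in E$, let $\iota(\zeta)$ be the largest $\tau(\zeta)$-loose subset of $\zeta$. Call $\xi(\zeta)=\zeta\setminus\iota(\zeta)$ the \emph{core}.

\begin{lemma}\label{lem:parity}
Let $(E,\tau)$ be admissible.
\begin{enumerate}
\item[(a)] Conditionally on $\eta_A\in E$ and on the core $\xi=\xi(\eta_A)$, the set $\iota(\eta_A)$ is a unit intensity Poisson process on $H_{\tau(\xi)}(\xi)$. The core has no common point in $D$ at time $\tau$.
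\item[(b)] If $\tau\ge\diam D$ on $E$, then
\[
\P(\eta_A\in E\text{ and $D$ contains no common point at time }\tau)\ge\tfrac12\,\P(\eta_A\in E).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $E_0$ be the set of $\xi\in E$ that have no non-empty $\tau(\xi)$-loose subset. Suppose that $\iota$ is $t$-loose in $\zeta$, and let $\xi=\zeta\setminus\iota$. By Lemma \ref{lem:loose}(a), the points of $\xi$ have the same radii $R_t$ in $\xi$ and in $\zeta$, and their balls miss $\iota$. So a set $\iota'\subset\xi\cap D$ is $t$-loose in $\xi$ if and only if $\iota\cup\iota'$ is $t$-loose in $\zeta$. In particular, $\iota$ is the largest $t$-loose subset of $\zeta$ exactly when $\xi$ has no non-empty one. Combining this with \eqref{eq:adm} and Lemma \ref{lem:loose}(a), we get for every partition $\zeta=\xi\cup\iota$
\[
\zeta\in E\text{ and }\iota(\zeta)=\iota\quad\Longleftrightarrow\quad\xi\in E_0\text{ and }\iota\subset H_{\tau(\xi)}(\xi).
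\]
Sum over all subsets $\iota$ of $\eta_A$ and apply the multivariate Mecke formula \cite[Theorem 4.4]{LP}. For measurable $\varphi\ge0$ this gives
\[
\E\big[\1_E(\eta_A)\,\varphi(\xi(\eta_A),\iota(\eta_A))\big]
=\E\Big[\1_{E_0}(\eta_A)\sum_{k\ge0}\frac1{k!}\int_{H^k}\varphi(\eta_A,\{x_1,\dots,x_k\})\,dx_1\cdots dx_k\Big],
\]
where $H=H_{\tau(\eta_A)}(\eta_A)$. The sum over $k$ equals $e^{\Vol H}$ times the mean of $\varphi(\eta_A,\cdot)$ under the Poisson law on $H$. This proves the first assertion. The second follows from Lemma \ref{lem:loose}(b), because the core belongs to $E_0$.

(b) By (a) and Lemma \ref{lem:loose}(a), the common points in $D$ at time $\tau$ are those of $S_\tau(\iota(\eta_A))$. By \eqref{eq:basic}, this set has at most one point, and it is empty if $|\iota(\eta_A)|$ is even. A Poisson variable with mean $\lambda$ is even with probability $(1+e^{-2\lambda})/2\ge1/2$.
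\end{proof}

\subsection{Proof of Theorem \ref{thm:loc}}

At time $0$ the defects are the points of $\zeta\cap(A_1\triangle A_2)$. The set of defects changes only when a pair $\{x,y\}$ is matched in exactly one system. Just before this happens, both points are free in that system and at least one of them is a defect. If both are defects, they disappear. Otherwise one of them, say $x$, is a defect and $y$ is common. Then $x$ ceases to be a defect and $y$ becomes one, and we say that the defect \emph{jumps} from $x$ to $y$.

No defect is created after time $0$. So every defect has a trajectory that starts in $A_1\triangle A_2$. A jump made at time $s$ has length $s$ and lands on a point that was common just before.

\begin{lemma}\label{lem:jumps}
Let $u>0$, $Q\in\Q_u$ and $i\in\{1,2\}$. Let $J$ be the number of jumps made during $(u,2u]$ by the defect that lies in $Q\cap S_u(\eta_{A_i})$ at time $u$, with $J=0$ if there is no such defect. Then $\P(J\ge k)\le Ce^{-ck}$ for all $k\ge0$.
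\end{lemma}

\begin{proof}
Fix an integer $k\ge1$ and a cell $Q'\in\Q_u$. Let $Q_1,\dots,Q_\nu$ be the cells within distance $2u$ of $Q'$. Their number $\nu$ depends only on $d$. For $0\le j\le\nu$, let $E_j$ be the set of configurations such that $J\ge k$, the $k$-th jump lands in $Q'$, and at the time $\tau$ of this jump none of $Q_1,\dots,Q_j$ contains a common point.

For $j<\nu$, take $D=Q_{j+1}\cap A_1\cap A_2$, and let $\iota$ be $t$-loose in $\zeta$. By Lemma \ref{lem:loose}(a), up to time $t$ the points of $\iota$ evolve identically in the two systems and do not interact with the other points. So $\zeta$ and $\zeta\setminus\iota$ have the same defect trajectories up to time $t$, and the same common points outside $D$ at time $t$. Hence $(E_j,\tau)$ is admissible. As $\tau>u\ge\diam D$, Lemma \ref{lem:parity}(b) gives
\[
\P(\eta_A\in E_{j+1})\ge\tfrac12\,\P(\eta_A\in E_j).
\]
On $E_\nu$ there is no common point within distance $2u$ of the defect at time $\tau$. The set of common points decreases with time, so $J=k$ on $E_\nu$. Summing over $Q'$ gives $\P(J=k)\ge2^{-\nu}\P(J\ge k)$. Therefore $\P(J\ge k+1)\le(1-2^{-\nu})\P(J\ge k)$.
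\end{proof}

We now prove Theorem \ref{thm:loc}, and may assume $k\ge4$. On the event in question, some defect lies in $B(x,r)$ at a time $t\le r$. Its trajectory on $[0,t]$ starts outside $B(x,kr)$. Let $h>k$ be the least integer such that this trajectory stays in $B(x,hr)$. Its total length exceeds $(h-2)r\ge hr/2$.

For $j\ge1$, put $u_j=2^{-j}r$, and let $J_j$ be the number of jumps of the trajectory during $(u_j,2u_j]$. The total length is at most $\sum_j2u_jJ_j$. Since $\sum_{j\ge1}2^{-j/2}<5/2$, there is a $j$ with $J_j\ge h2^{j/2}/10$. At time $u_j$ the defect lies in one of the at most $C(h2^j)^d$ cells of $\Q_{u_j}$ that meet $B(x,hr)$. By Lemma \ref{lem:jumps} and a union bound, the probability of the event is at most
\[
\sum_{h>k}\sum_{j\ge1}C(h2^j)^d\exp(-ch2^{j/2})\le Ce^{-ck}.\eqno\qed
\]

\subsection{Proof of Theorem \ref{thm:moments}: upper bounds}\label{sec:upper}

Let $I_1=(0,1]$, and $I_u=(u/2,u]$ for $u=2,4,\dots$ For $Q\in\Q_u$ and a bounded Borel set $A$, put
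\[
g_Q(A)=\frac12\sum_{x\in\eta_A\cap Q}\ell(x;\eta_A)^p\,\1\{\ell(x;\eta_A)\in I_u\},
\qquad\text{so that}\qquad G(\eta_A)=\sum_u\sum_{Q\in\Q_u}g_Q(A).
\]
If $u\ge2$, then \eqref{eq:basic} at time $u/2$ gives $g_Q(A)\le Cu^p$, and $g_Q(A)=0$ when $\diam A\le u/2$. If $u=1$, then $g_Q(A)\le|\eta_Q|$. Moreover $g_Q(A)$ is determined by the sets $S_t(\eta_A)\cap B(z_Q,u)$, $t\le u$. Theorem \ref{thm:loc} and H\"older's inequality therefore give
\begin{equation}\label{eq:gloc}
\|g_Q(A)-g_Q(A\cap B(z_Q,ku))\|_4\le Cu^pe^{-ck},\qquad k=0,1,2,\dots
\end{equation}

Fix a scale $u\le2\sqrt d\,L$; larger scales do not contribute. For each cell $Q\in\Q_u$ that meets $\Lambda$, let
\[
Y_Q=g_Q(\Lambda)-\sum_jg_Q(\Lambda^j).
\]
Define $Y_Q^k$ in the same way, with every set intersected with $B(z_Q,ku)$. At most $C$ indices $j$ contribute to these expressions. Indeed, none contributes if $u\ge2\sqrt d\,b$, and otherwise $Q$ meets at most $C$ blocks.

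Let $u\,\delta_Q$ be the distance from $z_Q$ to the union of the boundaries of the blocks. If $k<\delta_Q$, the ball $B(z_Q,ku)$ lies inside one block or outside $\Lambda$, so $Y_Q^k=0$. Also $Y_Q^0=0$ a.s. Hence $Y_Q=\sum_{k\ge1}Z_Q^k$ with $Z_Q^k=Y_Q^k-Y_Q^{k-1}$, and \eqref{eq:gloc} gives
\[
\|Z_Q^k\|_4\le Cu^pe^{-c(k+\delta_Q)} .
\]
The variable $Z_Q^k$ depends only on $\eta\cap B(z_Q,ku)$. For fixed $k$, the cells can thus be divided into $Ck^d$ classes, within each of which the $Z_Q^k$ are independent. Independent centred variables satisfy $\|\sum_iZ_i\|_4^2\le\sqrt3\sum_i\|Z_i\|_4^2$. Summing over classes and over $k$, we obtain
\[
\Big\|\sum_Q(Y_Q-\E Y_Q)\Big\|_4\le Cu^p\Big(\sum_Qe^{-c\delta_Q}\Big)^{1/2}\le Cu^p\big((L/u)^d\min(1,u/b)\big)^{1/2}.
\]
Summing over $u$ proves \eqref{eq:cut}. The same argument with $Y_Q=g_Q(\Lambda)$ and $\delta_Q=0$ proves \eqref{eq:upper}.\qed

\subsection{Proof of Theorem \ref{thm:moments}: lower bound}\label{sec:lower}

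For each scale and location we build a bounded test function that correlates with $G(\eta_\Lambda)$. We then show that these functions are almost orthogonal. In this section $A_1=A_2=\Lambda$, so the common points are simply the free points. The constant $K$ is large and depends only on $d$ and $p$.

\emph{Step 1: four isolated free points.} Let $u$ be a dyadic scale, and let $z\in u\mathbb Z^d$ be such that $W=B(z,12Ku)\subset\Lambda$. Let $e$ be a unit vector, and put
\[
z_1=z,\qquad z_2=z+2Kue,\qquad z_3=z+3Kue,\qquad z_4=z+5Kue .
\]
By Lemma \ref{lem:exist}, for each $i$ there is a cell $D_i\in\Q_u$ inside $B(z_i,(K_0+1)u)$ that meets $S_u(\eta_\Lambda)$ with probability at least $c_1$, where $c_1>0$ depends only on $d$. Let $D=D_1\cup\dots\cup D_4$.

For $K$ large, the cells $D_i$ are more than $u$ apart, $D\subset B(z,6Ku)$, and $\diam D<6Ku$. Furthermore, for any $x_i\in D_i$, the greedy matching of $\{x_1,x_2,x_3,x_4\}$ pairs $x_2$ with $x_3$ and $x_1$ with $x_4$. Since $1+5^p\ge2\cdot5^{p/2}>2\cdot2^p$, we may also assume that
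\begin{equation}\label{eq:gap}
G(\{x_1,x_2,x_3,x_4\})-|x_1'-x_2'|^p-|x_3'-x_4'|^p\ge u^p\qquad\text{for all }x_i,x_i'\in D_i .
\end{equation}

By Theorem \ref{thm:loc}, the event that $D_i$ meets $S_u(\eta_\Lambda)$ agrees, up to probability $Ce^{-cK}$, with an event determined by $\eta\cap B(z_{D_i},Ku/3)$. For $K$ large these four balls are disjoint, and the four events occur together with probability at least $c_1^4/2$. We now fix $K$.

Apply Lemma \ref{lem:parity}(b), with $\tau\equiv u$, to each of the other cells of $\Q_u$ that meet $W$, in turn. Each time, the role of $D$ is played by the part of the current cell that lies in $\Lambda$. The event $E$ requires that $D_1,\dots,D_4$ contain free points and that the cells already treated do not. It is admissible by Lemma \ref{lem:loose}(a). At most $C$ cells are treated, so
\begin{equation}\label{eq:four}
\P\big(S_u(\eta_\Lambda)\cap W\text{ consists of exactly one point in each }D_i\big)\ge c .
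\end{equation}

\emph{Step 2: the test function.} Apply Lemma \ref{lem:parity}(a) to $D=D_1\cup\dots\cup D_4$, with $\tau\equiv u$ and $E$ the set of all configurations in $\Lambda$. Given the core $\xi$, the sets $\iota_i=\iota(\eta_\Lambda)\cap D_i$ are independent Poisson processes. Let $\epsilon_i\in\{0,1\}$ be the parity of $|\iota_i|$, and let $q_i=\P(\epsilon_i=1\mid\xi)\le1/2$. When $\epsilon_i=1$, let $x_i$ be the point of $S_u(\iota_i)$. Put
\[
\Gamma=\{S_u(\xi)\cap W=\emptyset\}=\{S_u(\eta_\Lambda)\cap W\subset D\}.
\]
Then \eqref{eq:four} reads $\E[\1_\Gamma\,q_1q_2q_3q_4]\ge c$. Define
\[
\psi_{ij}=(1-q_i)(1-q_j)\epsilon_i\epsilon_j-q_iq_j(1-\epsilon_i)(1-\epsilon_j),\qquad
\Psi=\Psi_{u,z}=\1_\Gamma\,\psi_{12}\,\psi_{34}.
\]
We have $|\Psi|\le1$. Given $\xi$, the variables $\psi_{12}$ and $\psi_{34}$ are independent and centred. Consequently, for integrable $F$,
\begin{equation}\label{eq:orth}
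\E[\Psi F]=0\quad\text{if $F$ is a function of $(\xi,\iota_1,\iota_2)$ or of $(\xi,\iota_3,\iota_4)$.}
\end{equation}
In particular $\E\Psi=0$ and $\E[\Psi\,|\eta_\Lambda|]=0$.

If $\Psi\ne0$, then $\Gamma$ holds, $\epsilon_1=\epsilon_2$ and $\epsilon_3=\epsilon_4$. In that case the number of points $x_i$ is even. They are less than $6Ku$ apart, and more than $6Ku$ away from $S_u(\xi)$, so they are matched among themselves. Hence
\[
G(\eta_\Lambda)=G(\xi)+\sum_{i=1}^4G(\iota_i)+G(\{x_i:\epsilon_i=1\}).
\]
By \eqref{eq:orth}, only the last term contributes to $\E[\Psi\,G(\eta_\Lambda)]$. Given $\xi$, the four parity patterns $1111$, $1100$, $0011$, $0000$ enter with the same weight $\1_\Gamma\prod_iq_i(1-q_i)$, and with signs $+,-,-,+$. So \eqref{eq:gap} gives, for every $\alpha$,
\begin{equation}\label{eq:corr}
\Cov\big(G(\eta_\Lambda)-\alpha|\eta_\Lambda|,\Psi\big)\ge u^p\,\E\Big[\1_\Gamma\prod_iq_i(1-q_i)\Big]\ge cu^p .
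\end{equation}

\emph{Step 3: almost orthogonality.} The largest loose set and the hole are determined by the points within distance $u$ of $D$ and by their radii $R_u$. Thus $\Psi$ is a function of the sets $S_t(\eta_\Lambda)\cap W$, $t\le u$. Let $\Psi^R$ be the same function evaluated on $\eta_{\Lambda\cap B(z,R)}$. Theorem \ref{thm:loc}, with $r=12Ku$, gives
\[
\P(\Psi\ne\Psi^R)\le Ce^{-cR/u},\qquad R>0 .
\]
Let $\Psi'=\Psi_{u',z'}$ be another test function, with $u'\ge u$ and cells $D_1',\dots,D_4'$. Take
\[
R=\max(u'/3,\;|z-z'|-7Ku')\ge c\,(u'+|z-z'|).
\]
The ball $B(z,R)$ misses at least one of the sets $D_1'\cup D_2'$ and $D_3'\cup D_4'$. Applying \eqref{eq:orth} to $\Psi'$ gives $\E[\Psi'\Psi^R]=0$. Therefore
\begin{equation}\label{eq:almost}
|\E[\Psi_{u,z}\Psi_{u',z'}]|\le Ce^{-c(u'+|z-z'|)/u},\qquad u\le u' .
\end{equation}

\emph{Step 4: conclusion.} Summing over all the pairs $(u,z)$ allowed in Step 1, put
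\[
\Phi=\sum_{(u,z)}u^p\,\Psi_{u,z},\qquad \Sigma=\sum_{(u,z)}u^{2p}.
\]
For $u\le cL$ there are at least $c(L/u)^d$ choices of $z$, so $\Sigma\ge cL^d\sum_{u\le cL}u^{2p-d}$. By \eqref{eq:corr}, $\Cov(G(\eta_\Lambda)-\alpha|\eta_\Lambda|,\Phi)\ge c\Sigma$. By \eqref{eq:almost},
\[
\Var\Phi\le C\sum_{(u',z')}u'^{\,2p}\sum_{u\le u'}e^{-cu'/u}\sum_{z\in u\mathbb Z^d}e^{-c|z-z'|/u}\le C\Sigma .
\]
The Cauchy--Schwarz inequality now gives $\Var(G(\eta_\Lambda)-\alpha|\eta_\Lambda|)\ge c\Sigma$, which is \eqref{eq:lower}.\qed

\end{document}
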